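\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On critical $p$-Laplacian problems in low dimensions: failure of the Brezis--Druet criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Brezis--Nirenberg problem
\[
-\Delta_pu-\lambda u^{p-1}=u^{p^\ast-1},\qquad u>0,\qquad u\in D_0^{1,p}(\Omega),
\]
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge3$, $p^\ast=\frac{Np}{N-p}$, and $p<N<p^2$. For $p=2$, a theorem of Druet, conjectured by Brezis, says that the associated Sobolev quotient has a minimizer if and only if the mass of the Green function is positive somewhere. We show that the mass exists, and that its positivity is sufficient, for all $p<N<p^2$. Our main result is that the conjecture itself is false for the $p$-Laplacian. It fails whenever $N<p^2-p+1$, in particular for $N=3$ and every $p\in(2,3)$, and it fails on ellipsoids when $p$ is close to $N$. On these domains the Sobolev inequality with optimal $L^p$ remainder has an extremal, and positive solutions are not unique. We also give the consequences for a critical $p$-Laplacian system.
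\end{abstract}

\section{Introduction}

Problems of critical growth for the $p$-Laplacian have a large literature, for single equations as well as for systems (see, e.g., \cite{DL,Eg,GV,GPZ,Me,MSS,MW,Sc,Ve,Zh}). Existence theorems of Brezis--Nirenberg type usually require $N\ge p^2$, as does the one of Guo, Perera and Zou \cite[Theorem 1.5]{GPZ} for systems. This paper is about the remaining dimensions. We study
\begin{equation}\label{P}
-\Delta_pu-\lambda u^{p-1}=u^{p^\ast-1},\qquad u>0,\qquad u\in D_0^{1,p}(\Omega).
\end{equation}
Throughout, $N\ge3$, $\sqrt N<p<N$, $p^\ast=\frac{Np}{N-p}$, $\Omega\subset\R^N$ is a smooth bounded domain, and $0\le\lambda<\lambda_1(\Omega)$, the first Dirichlet eigenvalue of $-\Delta_p$. The norm of $L^q$ is $|\cdot|_q$, and $D_0^{1,p}(\Omega)$ is the completion of $C_0^\infty(\Omega)$ for $|\nabla u|_p$.

Set
\[
Q_\lambda(u):=\int_\Omega\big(|\nabla u|^p-\lambda|u|^p\big),\qquad
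S_\lambda:=\inf_{u\in D_0^{1,p}(\Omega)\setminus\{0\}}\frac{Q_\lambda(u)}{|u|_{p^\ast}^p}.
\]
A minimizer yields a least energy solution of \eqref{P}. The number $S:=S_0$ is the best Sobolev constant. In $\R^N$ it is attained by the multiples of
\[
U_{\varepsilon,y}(x):=\Big(\frac{\varepsilon^{\frac1{p-1}}}{\varepsilon^{\frac p{p-1}}+|x-y|^{\frac p{p-1}}}\Big)^{\frac{N-p}p}.
\]
Let $\lambda_\ast:=\max\{\lambda:S_\lambda=S\}$. This is the best constant in
\begin{equation}\label{rem}
|\nabla u|_p^p\ge S|u|_{p^\ast}^p+\lambda_\ast|u|_p^p,\qquad u\in D_0^{1,p}(\Omega).
\end{equation}
Since $N<p^2$, we have $0<\lambda_\ast<\lambda_1(\Omega)$. The infimum $S_\lambda$ is attained for $\lambda>\lambda_\ast$ and is not attained for $\lambda<\lambda_\ast$ (see \cite{BN,Eg,GV}). What remains is to identify $\lambda_\ast$ and to decide whether $S_{\lambda_\ast}$ is attained, that is, whether \eqref{rem} has an extremal.

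Let $\omega$ be the area of the unit sphere, and put
\[
m:=\frac{N-p}{p-1},\qquad \Gamma(r):=\frac{\omega^{-\frac1{p-1}}}{m}\,r^{-m},\qquad \Gamma_y(x):=\Gamma(|x-y|),
\]
so that $-\Delta_p\Gamma_y=\delta_y$. A \emph{Green function} with pole $y\in\Omega$ is a positive solution $G\in C^1(\overline\Omega\setminus\{y\})$ of $-\Delta_pG=\lambda G^{p-1}$ in $\Omega\setminus\{y\}$, with $G=0$ on $\partial\Omega$ and $G/\Gamma_y\to1$ at $y$. Its \emph{mass} is
\[
M_\lambda(y):=\lim_{x\to y}\big(G(x)-\Gamma_y(x)\big).
\]
Consider the three statements
\begin{itemize}
\item[(i)] $M_\lambda(y)>0$ for some $y\in\Omega$;
\item[(ii)] $S_\lambda<S$;
\item[(iii)] $S_\lambda$ is attained.
\end{itemize}
For $p=2$ and $N=3$, their equivalence was conjectured by Brezis \cite{Br} and proved by Druet \cite{Dr}. Angeloni and Esposito \cite{AE1,AE2} took up the quasilinear problem. For $2\le p<N<2p$ they proved (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and they obtained (iii)$\Rightarrow$(i) under the assumption that $S_{\lambda_\ast}$ is not attained. We first extend this to all critical dimensions.

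\begin{theorem}\label{th1}
Let $\sqrt N<p<N$.
\begin{itemize}
\item[(a)] For each pole $y\in\Omega$ there is a unique Green function. Its mass exists, is finite, and is strictly increasing in $\lambda$.
\item[(b)] Statement (i) implies (ii).
\item[(c)] If $M_{\lambda_\ast}<0$ in $\Omega$, then $S_{\lambda_\ast}$ is attained.
\end{itemize}
Hence (i), (ii) and (iii) are equivalent for every $\lambda$ if and only if $S_{\lambda_\ast}$ is not attained.
\end{theorem}

The next two theorems are the main results. They show that the assumption of Angeloni and Esposito is false in general. Both (iii)$\Rightarrow$(ii) and (ii)$\Rightarrow$(i) fail.

\begin{theorem}\label{th2}
Assume that $N<p^2-p+1$. Let $\Omega_0$ be any smooth bounded domain, $0<\varepsilon<S$, and $K>0$. Then there are a domain $\Omega$, obtained by removing finitely many disjoint closed balls from $\Omega_0$, and a number $\lambda\in(0,\lambda_1(\Omega))$ such that
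\[
S_\lambda<\varepsilon\qquad\text{and}\qquad M_\lambda(y)<-K\quad\text{for all }y\in\Omega.
\]
On this domain $M_{\lambda_\ast}<0$, and $S_{\lambda_\ast}$ is attained.
\end{theorem}

For $N=3$ the hypothesis reads $p>2$, which is optimal in view of Druet's theorem. The criterion also fails on convex domains. Let $\Sigma:=\R^{N-1}\times(-1,1)$, and let $\Lambda_1$ be the first Dirichlet eigenvalue of the $p$-Laplacian on $(-1,1)$.

\begin{theorem}\label{th3}
There is $p_0=p_0(N)<N$ such that, for each $p\in(p_0,N)$, the following holds with some $\delta>0$. If $\Omega\subset\Sigma$ and $\lambda_1(\Omega)<\Lambda_1+\delta$, then $M_\lambda<0$ in $\Omega$ whenever $S_\lambda\ge S/2$, and $S_{\lambda_\ast}$ is attained. This applies to the ellipsoids $\{R^{-2}|x'|^2+x_N^2<1\}$ for all large $R$.
\end{theorem}

\begin{theorem}\label{th4}(Multiplicity)
Assume that $M_{\lambda_\ast}<0$ in $\Omega$.
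\begin{itemize}
\item[(a)] For $\lambda=\lambda_\ast$, problem \eqref{P} has at least two solutions.
\item[(b)] For every $q<p^\ast$ close enough to $p^\ast$, there is $\lambda\in(0,\lambda_1(\Omega))$ such that $-\Delta_pu-\lambda u^{p-1}=u^{q-1}$ has two positive least energy solutions in $D_0^{1,p}(\Omega)$.
\end{itemize}
\end{theorem}

Thus uniqueness, which holds for positive radial solutions in a ball \cite{AY}, can be lost on an ellipsoid.

Finally, consider the system of \cite[Theorem 1.5]{GPZ},
\begin{equation}\label{sys}
\begin{cases}
-\Delta_pu-\frac{\lambda a}p|u|^{a-2}u|v|^b=\frac\alpha{p^\ast}|u|^{\alpha-2}u|v|^\beta,\\
-\Delta_pv-\frac{\lambda b}p|u|^a|v|^{b-2}v=\frac\beta{p^\ast}|u|^\alpha|v|^{\beta-2}v,
\end{cases}
\qquad u,v\in D_0^{1,p}(\Omega),
\end{equation}
where $a,b,\alpha,\beta>1$, $a+b=p$ and $\alpha+\beta=p^\ast$. Let $S_{\alpha,\beta}(\lambda)$ be the infimum of $\int_\Omega(|\nabla u|^p+|\nabla v|^p-\lambda|u|^a|v|^b)$ subject to $\int_\Omega|u|^\alpha|v|^\beta=1$.

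\begin{theorem}\label{th5}
Assume that $a\beta=b\alpha$. Put $\kappa=(a^ab^b)^{1/p}/p$, and let $0\le\lambda<\lambda_1(\Omega)/\kappa$. If $M_{\kappa\lambda}$ is positive somewhere, then \eqref{sys} has a positive least energy solution. On the domains of Theorems \ref{th2} and \ref{th3}, with $\kappa\lambda=\lambda_\ast$, the infimum $S_{\alpha,\beta}(\lambda)$ is attained although it equals $S_{\alpha,\beta}(0)$, and \eqref{sys} has two positive solutions.
\end{theorem}

The two counterexamples share one mechanism. For $p>2$, a large gradient at a small scale makes slow variations of a function more expensive. Functions that are spread out then become favorable before concentrated ones do. In Theorem \ref{th2} the large gradient is produced by an oscillating potential, and in Theorem \ref{th3} by the thinness of the domain. We do not settle the conjecture for $p^2-p+1\le N<p^2$ with $p\ne2$. For each $N$ this is an interval of exponents of length less than $\frac12$.

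Several tools are borrowed. The scaling argument at the pole is due to Kichenassamy and V\'eron \cite{KV}; see \cite{PT,AE1} for Green functions with a potential. Composing a bubble with a Green function is harmonic transplantation (see \cite{Fl}). The level set estimates go back to Talenti \cite{Ta}. The passage from potentials to perforated domains is that of Cioranescu and Murat \cite{CM}. The form of Picone's identity in Section 4 is from \cite{PTT}.

\section{Proof of Theorem \ref{th1}}

We write $T_tv:=\min\{v,t\}$ and extend functions on $\Omega$ by zero. Put
\[
s:=p-m=N-mp=\frac{p^2-N}{p-1}>0.
\]
We use freely the local supremum bound for nonnegative subsolutions \cite{Se}, the $C^{1,\alpha}$ estimates up to the boundary \cite{Lie}, the strong maximum principle, and the following facts.

\begin{itemize}
\item[$(F_1)$] Where the segment joining $\nabla u$ to $\nabla v$ avoids the origin, $\Delta_pu-\Delta_pv$ is a linear elliptic operator in divergence form applied to $u-v$. The linear strong maximum principle and Harnack inequality are available there.
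\item[$(F_2)$] (\cite{GS}) Let $D\subset\Omega$ be a smooth domain, and let $u,v\in C^1(\overline D)$ be nonnegative with smooth boundary values. If $-\Delta_pu-\lambda u^{p-1}=0\le-\Delta_pv-\lambda v^{p-1}\in L^\infty(D)$ and $u\le v$ on $\partial D$, then $u\le v$ in $D$.
\item[$(F_3)$] (\cite{Lio}) Let $\{u_n\}$ be minimizing for $S_\lambda$, with $|u_n|_{p^\ast}=1$. Along a subsequence, either $u_n$ converges to a minimizer, or $u_n\rightharpoonup0$ and $|u_n|^{p^\ast}\rightharpoonup\delta_y$ for some $y\in\overline\Omega$. The second case requires $S_\lambda=S$.
\end{itemize}

\begin{lemma}\label{l1}
Let $y\in\overline\Omega$ and $0\le\lambda_n\to\lambda<\lambda_1(\Omega)$. Suppose that $0\le G_n\in D_0^{1,p}(\Omega)$ and
\[
-\Delta_pG_n=\lambda_nG_n^{p-1}+\rho_n,\qquad\rho_n\ge0,\qquad\int_\Omega\rho_n=1.
\]
Suppose also that $\rho_n\le o(1)G_n^{p-1}$ uniformly outside each ball centered at $y$. Then a subsequence converges in $L^p(\Omega)$ and in $C^1_{\rm loc}(\overline\Omega\setminus\{y\})$. The limit is a Green function with pole $y$ if $y\in\Omega$, and it is zero if $y\in\partial\Omega$.
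\end{lemma}

\begin{proof}
Let $\theta_n=(1+\lambda_n\int G_n^{p-1})^{-1}$ and $w_n=\theta_n^{1/(p-1)}G_n$. Then $-\Delta_pw_n$ is a probability density, so $\int|\nabla T_tw_n|^p\le t$. Sobolev's inequality gives
\begin{equation}\label{weak}
|\{w_n\ge t\}|\le Ct^{-N/m}.
\end{equation}
As $N/m>p$, the functions $w_n^p$ are uniformly integrable. By the local estimates we may assume that $w_n\to w$ in $L^p$ and in $C^1_{\rm loc}(\overline\Omega\setminus\{y\})$, and that $\theta_n\to\theta$. Away from $y$, the limit solves $-\Delta_pw=\lambda w^{p-1}$ and vanishes on $\partial\Omega$. Moreover
\begin{equation}\label{norm}
\theta+\lambda\int_\Omega w^{p-1}=1.
\end{equation}
By \eqref{weak}, the integral of $w^p$ over a ball of radius $r$ is at most $Cr^{N-mp}$. The supremum bound then gives $w\le C\Gamma_y$. So, as $r\to0$, the functions $w^r(x)=r^mw(y+rx)$ are locally bounded in $C^{1,\alpha}$ away from the origin, up to the boundary. Let $c=\limsup_{x\to y}w/\Gamma_y$.

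Suppose that $c=0$. Then $|\nabla w|^{p-1}=o(|x-y|^{1-N})$. Testing with $T_tw$ outside $B_r(y)$ and letting $r\to0$ gives $\int|\nabla T_tw|^p\le\lambda\int w^p$ for all $t$. Hence $w\in D_0^{1,p}(\Omega)$ and $Q_\lambda(w)\le0$, so $w=0$.

Suppose that $c>0$. Take $x_j\to y$ realizing the upper limit, and put $r_j=|x_j-y|$. A subsequence of $w^{r_j}$ converges to a function $w^0\le c\Gamma_0$ that touches $c\Gamma_0$ on the unit sphere. If $y\in\Omega$, then $w^0$ is $p$-harmonic in $\R^N\setminus\{0\}$. If $y\in\partial\Omega$, then it is $p$-harmonic in a half-space and vanishes on the boundary away from $0$. By $(F_1)$ the contact set is open, so $w^0=c\Gamma_0$. This excludes the half-space, and therefore $y\in\Omega$. It also shows that $w/\Gamma_y\to c$ uniformly on the spheres $\partial B_{r_j}(y)$. Since $w$ is $p$-superharmonic, comparison between these spheres gives $w/\Gamma_y\to c$ at $y$.

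If $y\in\partial\Omega$, we conclude that $w=0$, and $\theta=1$ by \eqref{norm}. If $y\in\Omega$, the flux of $-|\nabla w|^{p-2}\nabla w$ through $\partial B_r(y)$ equals $\theta+\lambda\int_{B_r(y)}w^{p-1}$, as one sees by passing to the limit from $w_n$. Letting $r\to0$ gives $\theta=c^{p-1}$. The case $c=0$ now contradicts \eqref{norm}. So $c>0$, and $G_n\to w/c$, which is a Green function.
\end{proof}

\begin{lemma}\label{l2}
Part (a) of Theorem \ref{th1} holds. Moreover, the Green function satisfies
\begin{equation}\label{id}
\int_\Omega F'(G)|\nabla G|^p=F(\infty)+\lambda\int_\Omega G^{p-1}F(G)
\end{equation}
for every bounded nondecreasing Lipschitz function $F$ with $F(0)=0$.
\end{lemma}

\begin{proof}
Let $\rho_n$ be smooth probability densities supported in $B_{1/n}(y)$. Lemma \ref{l1}, applied to nonnegative minimizers of $\frac1pQ_\lambda(u)-\int\rho_nu$, gives a Green function. For any Green function, rescaling shows that $\nabla G=\nabla\Gamma_y+o(|\nabla\Gamma_y|)$ at $y$. Testing with $F(G)$ outside $B_r(y)$ and letting $r\to0$ yields \eqref{id}.

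Let $H=G-\Gamma_y$ and $h(r)=\min_{\partial B_r(y)}H$. Comparing $G$ with $(1-\epsilon)\Gamma_y+h(r)$ shows that $H\ge h(r)$ in $B_r(y)\setminus\{y\}$. So $h(r)$ is nondecreasing as $r\downarrow0$. The radial function
\[
\Gamma^+(r)=\int_r^1\Big(\frac{1+k\varrho^p}{\omega\varrho^{N-1}}\Big)^{\frac1{p-1}}d\varrho,\qquad r=|x-y|,
\]
satisfies $-\Delta_p\Gamma^+=\frac{kp}\omega r^{p-N}\ge\lambda G^{p-1}$ near $y$ if $k$ is large. Also $\Gamma^+-\Gamma$ is bounded near $0$, because its derivative is $O(r^{s-1})$. Comparing $G$ with $(1+\epsilon)\Gamma^++C$ shows that $H$ is bounded above. Thus $h(r)$ has a finite limit.

By $(F_1)$, the nonnegative function $H-h(2r)$ solves a linear equation in $B_{2r}(y)\setminus B_{r/2}(y)$. Its coefficient matrix is comparable to $r^{-(m+1)(p-2)}I$, and its right-hand side is $O(r^{p-N})$. Harnack's inequality gives
\[
\max_{\partial B_r(y)}H-h(2r)\le C\big(h(r)-h(2r)+r^s\big)\to0.
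\]
So the mass exists and is finite.

Let $G,G'$ be Green functions with the same pole for $\lambda\le\lambda'$. By $(F_2)$, $G\le(1+\epsilon)G'$ for every $\epsilon>0$. Hence $G\le G'$, which proves uniqueness. If $\lambda<\lambda'$, then $-\Delta_pG'>-\Delta_pG$, so by $(F_1)$ we have $G'-G\ge c>0$ on a small sphere about $y$. Comparison for $-\Delta_p$ gives $G'\ge(1-\epsilon)G+c$ inside the sphere. Therefore $M_{\lambda'}(y)\ge M_\lambda(y)+c$.
\end{proof}

\begin{proposition}\label{p1}
If $M_\lambda(y)>0$, then $S_\lambda<S$.
\end{proposition}

\begin{proof}
Let $\nu=\frac p{N-p}$ and
\[
f_\varepsilon(t)=\big(t^{-\nu}+\Gamma(\varepsilon)^{-\nu}\big)^{-1/\nu},\qquad F_\varepsilon(t)=\int_0^t(f_\varepsilon')^p.
\]
Then $0<f_\varepsilon'\le1$, and both $f_\varepsilon(t)$ and $F_\varepsilon(t)$ tend to $t$ as $\varepsilon\to0$. The function $V=f_\varepsilon(\Gamma_y)$ is a multiple of $U_{\varepsilon,y}$, and $\rho_\varepsilon=-\Delta_pV$ is a probability density proportional to $V^{p^\ast-1}$. We have
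\[
E:=F_\varepsilon(\infty)=\int_{\R^N}|\nabla V|^p=\int_{\R^N}\rho_\varepsilon V=S|V|_{p^\ast}^p\to\infty.
\]
Take $u=f_\varepsilon(G)\in D_0^{1,p}(\Omega)$. Since $G\in L^p$, \eqref{id} and dominated convergence give
\[
Q_\lambda(u)=E+\lambda\int_\Omega\big(G^{p-1}F_\varepsilon(G)-f_\varepsilon(G)^p\big)=E+o(1).
\]
The difference $u-V$ is bounded by $\sup_{\R^N}|G-\Gamma_y|$. Since $f_\varepsilon(t)=\varepsilon^{-m}f_1(\varepsilon^mt)$, we have $(u-V)(y+\varepsilon z)\to f_1'(\Gamma(|z|))M_\lambda(y)$ for $z\ne0$. Hence
\[
\int\rho_\varepsilon u=E+cM_\lambda(y)+o(1),\qquad c=c(N,p)>0.
\]
By H\"older's inequality, $\int\rho_\varepsilon u\le E|u|_{p^\ast}/|V|_{p^\ast}$. So for small $\varepsilon$,
\[
\frac{Q_\lambda(u)}{|u|_{p^\ast}^p}\le S\Big(1-\frac{pcM_\lambda(y)+o(1)}E\Big)<S.\qedhere
\]
\end{proof}

\begin{proposition}\label{p2}
Let $0\le\lambda_n\to\lambda<\lambda_1(\Omega)$, and let $u_n\ge0$ be minimizers for $S_{\lambda_n}$ with $|u_n|_{p^\ast}=1$. If $u_n\rightharpoonup0$, then $M_\lambda(y)\ge0$ for some $y\in\Omega$.
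\end{proposition}

\begin{proof}
By $(F_3)$ we may assume that $u_n^{p^\ast}\rightharpoonup\delta_y$ with $y\in\overline\Omega$. We have $-\Delta_pu_n=(\lambda_n+S_{\lambda_n}u_n^{p^\ast-p})u_n^{p-1}$, and $u_n^{p^\ast-p}\to0$ in $L^{N/p}$ away from $y$. By Moser iteration, $u_n\to0$ uniformly away from $y$.

Let $G_n$ be the multiple of $u_n$ for which $\rho_n=S_{\lambda_n}u_n^{p^\ast-p}G_n^{p-1}$ has integral one. Lemma \ref{l1} applies. Call the limit $G$, and note that $\rho_n\rightharpoonup\delta_y$.

Suppose that $y\in\partial\Omega$ or $M_\lambda(y)<0$. In both cases there is $c>0$ with $G\le\Gamma_y-2c$ near $y$. Fix a small $r>0$ and put $t=\Gamma(r)-c$. For large $n$ we have $G_n\le t$ outside $B_r(y)$. Define
\[
v_n=(G_n-t)^++T_{\Gamma(r)}\Gamma_y,\qquad A_n=\int\rho_nv_n,\qquad E_n=\int\rho_nG_n=S_{\lambda_n}|G_n|_{p^\ast}^p.
\]
Then
\[
A_n=\int\rho_n(G_n-t)^++\Gamma(r)+o(1)\ge E_n+c+o(1).
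\]
The gradients of the two terms of $v_n$ live on disjoint sets, and the second term has energy $\Gamma(r)$. Testing the equation of $G_n$ with $(G_n-t)^+$, we get
\[
\int_{\R^N}|\nabla v_n|^p\le A_n+\lambda\int_{B_r(y)}G^p+o(1).
\]
On the other hand, $\rho_n$ is proportional to $G_n^{p^\ast-1}$ and $S_{\lambda_n}\le S$. The inequalities of H\"older, Sobolev and Young therefore give
\[
pA_n\le pE_n\frac{|v_n|_{p^\ast}}{|G_n|_{p^\ast}}\le pE_n^{1-\frac1p}|\nabla v_n|_p\le(p-1)E_n+\int_{\R^N}|\nabla v_n|^p.
\]
Together these estimates yield $(p-1)c\le\lambda\int_{B_r(y)}G^p$, which is false for small $r$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
Parts (a) and (b) are Lemma \ref{l2} and Proposition \ref{p1}. For (c), take nonnegative normalized minimizers for $S_{\lambda_n}$ with $\lambda_n\downarrow\lambda_\ast$. They form a minimizing sequence for $S_{\lambda_\ast}$, and Proposition \ref{p2} excludes the second case in $(F_3)$.

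If $S_{\lambda_\ast}$ is not attained, then $M_{\lambda_\ast}(y)\ge0$ for some $y$ by (c). By (a) and (b), each of (i), (ii) and (iii) is then equivalent to $\lambda>\lambda_\ast$. If $S_{\lambda_\ast}$ is attained, then (iii) holds at $\lambda_\ast$ and (ii) does not.
\hfill$\Box$

\section{Proof of Theorem \ref{th2}}

For a set $A$ of finite measure, put $\tau(A):=\Gamma(r)$, where $|B_r|=|A|$ and $\Gamma(0)=\infty$. Let $v\ge0$ be a compactly supported function in $W^{1,p}(\R^N)$, and let $0\le t<t'$ with $|\{v\ge t'\}|>0$. Schwarz symmetrization and Young's inequality give
\begin{equation}\label{cap}
\int_{\{t<v<t'\}}|\nabla v|^p\ge\frac{(t'-t)^p}{d^{\,p-1}}\ge p(t'-t)-(p-1)d,\qquad d=\tau\{v\ge t'\}-\tau\{v>t\}.
\end{equation}
By the definition of the mass, the Green function satisfies
\begin{equation}\label{tauG}
\tau\{G\ge t\}=t-M_\lambda(y)+o(1)\qquad\text{as }t\to\infty.
\end{equation}

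For the rest of this section we assume $N<p^2-p+1$. This means that $s>1$, and it implies $p>2$. Let $W^+$ be the cone of nonnegative functions in $D_0^{1,p}(\Omega_0)$. For a functional $Q:W^+\to(-\infty,\infty]$, define
\[
\mathcal E_t(Q,v):=Q(T_tv)-pt+(p-1)\tau\{v\ge t\},\qquad e(Q):=\liminf_{t\to\infty}\inf_{v\in W^+}\mathcal E_t(Q,v).
\]
We call $Q$ \emph{coercive} if $Q(v)\ge\sigma|v|_p^p$ on $W^+$ for some $\sigma>0$. For $\Omega\subset\Omega_0$, let $Q_{\lambda,\Omega}$ be equal to $Q_\lambda$ on $W^+\cap D_0^{1,p}(\Omega)$ and to $+\infty$ elsewhere.

\begin{lemma}\label{l3}
If $0\le\lambda<\lambda_1(\Omega)$, then $(p-1)M_\lambda(y)\le-e(Q_{\lambda,\Omega})$ for all $y\in\Omega$.
\end{lemma}

\begin{proof}
By \eqref{id}, $Q_\lambda(T_tG)=t+o(1)$ as $t\to\infty$. With \eqref{tauG}, this gives $\mathcal E_t(Q_{\lambda,\Omega},T_tG)\to-(p-1)M_\lambda(y)$.
\end{proof}

Let $\mathcal Q(\Lambda)$ be the class of functionals
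\[
Q(v)=\int|\nabla v|^p+P(v)-R(v),\qquad R(v)=\int\big(v^{p-1}B\cdot\nabla v+c\,v^p\big).
\]
Here $B(x)$ and $c(x)$ are measurable and bounded by $\Lambda$, and $P:W^+\to[0,\infty]$ is $p$-homogeneous with $P(0)=0$ and $P(T_tv)\le P(v)$. We write $Q\preceq(Q_n)$ if $Q(v)\le\liminf Q_{n_j}(v_j)$ whenever $n_j\to\infty$ and $v_j\rightharpoonup v$ in $W^+$.

\begin{proposition}\label{p3}
Let $Q_n\in\mathcal Q(\Lambda)$ with $\Lambda$ fixed. If $Q\preceq(Q_n)$ and $Q$ is coercive, then $Q_n$ is coercive for large $n$, and $\liminf e(Q_n)\ge e(Q)$.
\end{proposition}

\begin{proof}
We omit the index $n$ on $P$ and $R$. We have $R(v)\le\frac12|\nabla v|_p^p+C|v|_p^p$. Let $\sigma$ be a coercivity constant of $Q$. A sequence with $|v_n|_p=1$ and $Q_n(v_n)<\sigma/2$ would be bounded, and its weak limit would contradict the choice of $\sigma$. So $Q_n\ge\frac\sigma2|\cdot|_p^p$ for large $n$. Combining the two inequalities, we find $\gamma\in(0,1)$, independent of large $n$, such that
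\begin{equation}\label{coer}
R(v)\le(1-\gamma)\big(|\nabla v|_p^p+P(v)\big),\qquad v\in W^+.
\end{equation}

Suppose that $e(Q_n)<L$ for infinitely many $n$. We must show that $e(Q)\le L$. For each such $n$ there are arbitrarily large $t'$ and functions $v=T_{t'}v$ with $\mathcal E_{t'}(Q_n,v)<L$. The constants below do not depend on $n$, $t'$ or $v$. By \eqref{cap},
\[
D(t):=\int|\nabla T_tv|^p-pt+(p-1)\tau\{v\ge t\}
\]
is nonnegative and nondecreasing on $(0,t']$. Put $d=D(t')+P(v)$, so that $d<L+R(v)$. Then
\begin{equation}\label{trunc}
|\nabla T_tv|_p^p+P(T_tv)\le pt+d\qquad\text{for all }t>0.
\end{equation}

Let $t\ge t_1:=\max\{1,\frac{\gamma d}{2p}\}$. By \eqref{trunc} and Sobolev's inequality, $|\nabla T_{2t}v|_p^p\le Ct$ and $|\{v>t\}|\le Ct^{-N/m}$. H\"older's inequality gives
\[
\int_{\{t<v\le2t\}}\big(v^{p-1}|\nabla v|+v^p\big)\le Ct^{\,p-1+\frac1p-\frac{N(p-1)}{mp}}+Ct^{\,p-\frac Nm}=Ct^{-\frac{s-1}m}+Ct^{-\frac sm}.
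\]
Because $s>1$, we can sum over dyadic levels and obtain
\begin{equation}\label{tail}
|R(v)-R(T_tv)|\le Ct^{-\frac{s-1}m},\qquad t\ge t_1.
\end{equation}
Taking $t=t_1$ in \eqref{tail} and using \eqref{coer} and \eqref{trunc}, we get
\[
d\le L+C+(1-\gamma)(pt_1+d)\le L+C+p+\big(1-\tfrac\gamma2\big)d.
\]
So $d$ and $t_1$ are bounded by a constant $t_0$. For $t_0\le t\le t'$ it follows that
\[
\mathcal E_t(Q_n,v)=D(t)+P(T_tv)-R(T_tv)\le d-R(T_tv)\le L+Ct^{-\frac{s-1}m}.
\]

Fix $t\ge t_0$, and let $v_n$ be the truncation $T_tv$ obtained in this way for the index $n$. By \eqref{trunc}, a subsequence converges weakly and a.e.\ to some $\bar v$ with $0\le\bar v\le t$. Then $|\{\bar v=t\}|\ge\limsup|\{v_n=t\}|$, and so $\mathcal E_t(Q,\bar v)\le L+Ct^{-(s-1)/m}$. Letting $t\to\infty$ gives $e(Q)\le L$.
\end{proof}

The next lemma uses $p>2$. Let $E$ be an open set compactly contained in $\Omega_0$, and let $\sigma_n(x)=\operatorname{sgn}\sin(nx_1)$. Choose $b_n\in C_0^\infty(E)$ with $|b_n|\le1$ and $b_n-\sigma_n\to0$ in $L^1(E)$.

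\begin{lemma}\label{l4}
There is $c_p>0$ such that, for $k>0$ and $v_n\rightharpoonup v$ in $W^+$,
\[
\liminf_{n\to\infty}\int_E\big(|\nabla v_n|^p-pb_n(kv_n)^{p-1}\partial_1v_n+(p-1)(kv_n)^p\big)\ge\int_E|\nabla v|^p+P_k(v),
\]
where $P_k(v):=c_p\int_E(kv)^{p-2}\min\{kv,|\nabla v|\}^2$. The same holds along subsequences.
\end{lemma}

\begin{proof}
We may assume that $\sigma_n\nabla v_n\rightharpoonup\zeta$ in $L^p$. Since $v_n\to v$ in $L^p$, the middle term converges to $-p\int_E(kv)^{p-1}\zeta_1$. Let $\chi_n^\pm=\frac12(1\pm\sigma_n)$ and $X^\pm=\nabla v\pm\zeta$. Then $\chi_n^\pm\rightharpoonup\frac12$ and $\chi_n^\pm(\nabla v_n-X^\pm)\rightharpoonup0$. Multiply the inequality
\[
|\nabla v_n|^p\ge|X^\pm|^p+p|X^\pm|^{p-2}X^\pm\cdot(\nabla v_n-X^\pm)
\]
by $\chi_n^\pm$, and add the two cases. This gives
\[
\liminf\int_E|\nabla v_n|^p\ge\frac12\int_E\big(|X^+|^p+|X^-|^p\big)\ge\int_E\big(|\nabla v|^2+|\zeta|^2\big)^{p/2}.
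\]
It remains to check that, for $\xi,\theta,z\ge0$,
\[
(\xi^2+\theta^2)^{p/2}-\xi^p-pz^{p-1}\theta+(p-1)z^p\ge c_pz^{p-2}\min\{z,\xi\}^2.
\]
The left-hand side is $g_1+g_2$, where
\[
g_1(\xi,\theta)=(\xi^2+\theta^2)^{p/2}-\xi^p-\theta^p,\qquad g_2=\theta^p-pz^{p-1}\theta+(p-1)z^p.
\]
Both are nonnegative, and $g_1$ is nondecreasing in each variable. If $\theta\le z/2$, then $g_2\ge cz^p$. If $\theta\ge z/2$, put $\xi_0=\min\{\xi,z/2\}$. By the convexity of $t^{p/2}$,
\[
g_1(\xi,\theta)\ge g_1(\xi_0,z/2)\ge\big(\tfrac p2-1\big)(z/2)^{p-2}\xi_0^2.\qedhere
\]
\end{proof}

We also need a version of the construction in \cite{CM}, and we include its short proof.

\begin{lemma}\label{l5}
Let $V\in L^\infty(\Omega_0)$, $\lambda=|V|_\infty+1$, and $Q(v)=\int(|\nabla v|^p+Vv^p)$. There are domains $\Omega_j$, each obtained by removing finitely many disjoint closed balls from $\Omega_0$, such that $Q\preceq(Q_{\lambda,\Omega_j})$. Moreover, each $0\le v\in C_0^\infty(\Omega_0)$ is the $L^{p^\ast}$ limit of functions $v_j$ with $Q_{\lambda,\Omega_j}(v_j)\to Q(v)$.
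\end{lemma}

\begin{proof}
Let $\mu=V+\lambda\ge1$, $h=1/j$, and $\varrho=h^\vartheta$, where $1<\vartheta<\frac N{N-p}$. Consider the closed cubes $Z\subset\Omega_0$ of a grid of side $h$. From each of them remove the concentric closed ball whose radius $r_Z<\varrho$ is given by
\[
\big(\Gamma(r_Z)-\Gamma(\varrho)\big)^{1-p}=\int_Z\mu.
\]
This defines $\Omega_j$ for large $j$. The union $O_j$ of the concentric balls of radius $\varrho$ has measure tending to zero.

Let $0\le v_j\in D_0^{1,p}(\Omega_j)$ with $v_j\rightharpoonup v$. Let $\bar v_j$ be the step function whose value on $Z$ is the mean of $v_j$ over the concentric sphere of radius $\varrho$. Taking spherical means lowers the energy, so
\[
\int_{O_j}|\nabla v_j|^p\ge\int\mu\,\bar v_j^{\,p}.
\]
By radial integration and Poincar\'e's inequality, the value of $\bar v_j$ on $Z$ differs from the mean of $v_j$ over $Z$ by at most $C(\varrho^{p-N}\int_Z|\nabla v_j|^p)^{1/p}$. Since $h^N\varrho^{p-N}\to0$, we get $\bar v_j\to v$ in $L^p$. Also $1_{\Omega_0\setminus O_j}\nabla v_j\rightharpoonup\nabla v$. Hence $\liminf\int|\nabla v_j|^p\ge\int(|\nabla v|^p+\mu v^p)$, which is the first assertion.

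For the second, take $v_j=vw_j$. Here $w_j$ is $0$ on the removed balls, $1$ outside $O_j$, and radial and $p$-harmonic in between. Since $\int_Z|\nabla w_j|^p=\int_Z\mu$ and $|O_j|\to0$, we have $\int|\nabla v_j|^p\to\int(|\nabla v|^p+\mu v^p)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
Call a functional $Q$ \emph{good} if it is coercive, if $e(Q)>(p-1)K$, and if $Q(v)<\varepsilon|v|_{p^\ast}^p$ for some $v\in W^+$. We construct four good functionals in turn.

\smallskip\noindent\emph{Step 1: a perfect conductor.}
Fix $0<\eta<\varepsilon(|\Omega_0|/2)^{p/p^\ast}$. Choose $E$ connected and so large that
\[
|E|\ge|\Omega_0|/2,\qquad\tau(\Omega_0\setminus E)>K+\eta^{-\frac1{p-1}}.
\]
Let $v_0$ minimize $\int|\nabla v|^p$ among the functions in $W^+$ that equal $1$ on $E$, and let $C_E$ be the minimum. Then $C_E\ge S|E|^{p/p^\ast}>\eta$. Put $\lambda_0=(C_E-\eta)/|E|$. Define
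\[
Q^0(v)=\int|\nabla v|^p-\lambda_0\int_Ev^p\quad\text{if $v$ is constant on $E$},
\]
and $Q^0(v)=\infty$ otherwise. If $v=g$ on $E$, then
\[
Q^0(v)\ge\frac\eta{C_E}\int|\nabla v|^p\ge\eta g^p.
\]
So $Q^0$ is coercive. Also $Q^0(v_0)=\eta<\varepsilon|v_0|_{p^\ast}^p$.

Now let $0\le v\le t$ with $v=g$ on $E$. If $g=t$, then $\mathcal E_t(Q^0,v)\ge\eta t^p-pt$, which tends to infinity with $t$. If $g<t$, then $Q^0(v)=Q^0(T_gv)+\int_{\{g<v<t\}}|\nabla v|^p$, and \eqref{cap} gives
\[
\mathcal E_t(Q^0,v)\ge\eta g^p-pg+(p-1)\tau\{v>g\}\ge(p-1)\big(\tau(\Omega_0\setminus E)-\eta^{-\frac1{p-1}}\big).
\]
Thus $Q^0$ is good.

\smallskip\noindent\emph{Step 2: a stiff medium.}
Let
\[
Q_k^1(v)=\int|\nabla v|^p+P_k(v)-\lambda_0\int_Ev^p,\qquad k\in\mathbb N.
\]
These functionals belong to $\mathcal Q(\lambda_0)$. Suppose that $v_k\rightharpoonup v$ with $P_k(v_k)$ bounded. Since $p>2$, for each $\epsilon>0$ we have $\nabla(v_k-\epsilon)^+\to0$ in measure on $E$. So $\nabla(v-\epsilon)^+=0$ on $E$, and $v$ is constant on $E$. This shows that $Q^0\preceq(Q_k^1)$. Moreover $Q_k^1(v_0)=\eta$. By Proposition \ref{p3} we can fix $k$ such that $Q_k^1$ is good.

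\smallskip\noindent\emph{Step 3: an oscillating potential.}
Let
\[
Q_n^2(v)=\int|\nabla v|^p-pk^{p-1}\int_Eb_nv^{p-1}\partial_1v+\big((p-1)k^p-\lambda_0\big)\int_Ev^p.
\]
These functionals belong to a class $\mathcal Q(\Lambda)$ with $\Lambda$ independent of $n$, and $Q_k^1\preceq(Q_n^2)$ by Lemma \ref{l4}.

Let $z_n(x_1)$ be the primitive of $\sigma_n$ with $0\le z_n\le\pi/n$. For $\psi\in C_0^\infty(E)$ with $0\le\psi\le1$, we have $v_0+k\psi z_n\to v_0$ uniformly, and
\[
Q_n^2(v_0+k\psi z_n)\to\eta+k^p\int_E(\psi^p-p\psi+p-1).
\]
The limit is less than $\varepsilon|v_0|_{p^\ast}^p$ if $\psi=1$ on a large enough part of $E$. By Proposition \ref{p3} we can fix $n$ such that $Q_n^2$ is good. Integration by parts gives $Q_n^2(v)=\int(|\nabla v|^p+Vv^p)$, where
\[
V=k^{p-1}\partial_1b_n+\big((p-1)k^p-\lambda_0\big)1_E\in L^\infty(\Omega_0).
\]

\smallskip\noindent\emph{Step 4: a perforated domain.}
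Apply Lemma \ref{l5} to this $V$. The functionals $Q_{\lambda,\Omega_j}$ belong to $\mathcal Q(\lambda)$. By density, $Q_n^2(v)<\varepsilon|v|_{p^\ast}^p$ for some $0\le v\in C_0^\infty(\Omega_0)$. By Lemma \ref{l5} and Proposition \ref{p3}, $Q_{\lambda,\Omega}$ is good for $\Omega=\Omega_j$ with $j$ large.

Coercivity means that $\lambda<\lambda_1(\Omega)$. We have $S_\lambda<\varepsilon$, and $M_\lambda<-K$ by Lemma \ref{l3}. Finally $\lambda_\ast<\lambda$, so Theorem \ref{th1} shows that $M_{\lambda_\ast}<0$ and that $S_{\lambda_\ast}$ is attained.
\hfill$\Box$

\section{Proof of Theorem \ref{th3}}

In this section $p>N-\frac14$ and $m\le\frac1{14}$. The positive constants $c,C$ depend only on $N$. Note that $m\to0$ as $p\to N$, and that $c\le\Lambda_1\le C$.

Let $\phi(x_N)$ be the first eigenfunction on $(-1,1)$ with $\phi(0)=1$. It is even and concave, so $1-|x_N|\le\phi\le1$. Since $|\phi'(z)|^{p-1}=\Lambda_1\int_0^{z}\phi^{p-1}$ for $z>0$, we have $\phi\ge\frac12$ and $|\phi'|\ge c$ on $J=[\frac14,\frac12]$.

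\begin{lemma}\label{l6}
Let $\Omega\subset\Sigma$ and $\lambda<\lambda_1(\Omega)<\Lambda_1+\delta$. Let $v\ge0$ be Lipschitz and vanish outside $\Omega$, and suppose that $|\{v\ge1\}|\ge c$. If $A=\{v>\phi/4\}$ is covered by $n\ge2$ balls of radius $8$, then
\[
Q_\lambda(v)\ge\frac{c'}{\log n}-C\delta n|v|_\infty^p,
\]
where $c'>0$ depends only on $N$ and $c$.
\end{lemma}

\begin{proof}
Put $\psi=v/\phi$, $X=\psi\nabla\phi$ and $Y=\phi\nabla\psi$. Testing the equation of $\phi$ with $\phi\psi^p$ gives $Q_{\Lambda_1}(v)=\int\ell$, where
\[
\ell=|X+Y|^p-|X|^p-p|X|^{p-2}X\cdot Y\ge c\big(|Y|^p+|X|^{p-2}|Y|^2\big).
\]
The same identity for $\tilde v=\min\{v,\phi/4\}$ reads $Q_{\Lambda_1}(\tilde v)=\int_{\Sigma\setminus A}\ell$. Since $Q_\lambda(\tilde v)\ge0$, subtraction gives
\[
Q_\lambda(v)\ge\int_A\ell-\delta|A|\,|v|_\infty^p.
\]
It remains to show that $\int_A\ell\ge c/\log n$. The projection $Z$ of $\{v\ge1\}$ onto $\R^{N-1}$ has measure at least $c$. Let $Z_1$ be the set of $x'\in Z$ such that $\psi(x',z_0)\le\frac12$ for some $z_0\in J$.

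For $x'\in Z_1$, choose $z$ with $v(x',z)\ge1$. Then $\psi(x',z)-\frac12\ge\frac1{2\phi(z)}$. By concavity, $\phi\ge\phi(z)/2$ between $z_0$ and $z$. H\"older's inequality now shows that the integral of $1_A\phi^p|\partial_N\psi|^p$ over this vertical line is at least $c$. So $\int_A\ell\ge c|Z_1|$, which is enough if $|Z_1|\ge|Z|/2$.

Otherwise, for each $z\in J$ consider $g=(\psi(\cdot,z)^{p/2}-4^{-p/2})^+$. This function is at least $c$ on $Z\setminus Z_1$, and it vanishes outside a subset of $\R^{N-1}$ of measure $Cn$. As $N-1\ge2$, symmetrization gives $\int|\nabla g|^2dx'\ge c/\log n$. Since $1_A|X|^{p-2}|Y|^2\ge c|\nabla g|^2$ for $z\in J$, integration over $J$ gives the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.}
We take $\delta\le1$, so that $\lambda\le C$. Assume that $S_\lambda\ge S/2$, and let $G$ be the Green function with any pole $y$. Put $q=7N$ and
\[
t=\inf\big\{\theta\ge0:|\{G>\theta\}|\le|B_{r_0}|\big\},
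\]
where $r_0=r_0(N)\in(0,1)$ is fixed in Step 1.

\smallskip\noindent\emph{Step 1: an estimate above the level $t$.}
Define $\Phi$ by $\Phi^{p-1}=1+\lambda\int_{\{G>t\}}G^{p-1}$. By \eqref{id}, $\int_{\{t<G<t+\theta\}}|\nabla G|^p\le\theta\Phi^{p-1}$. So \eqref{cap} gives $\tau\{G\ge t+\theta\}\ge\Gamma(r_0)+\theta/\Phi$ for all $\theta>0$. Hence the Schwarz symmetrization of $(G-t)^+$ is at most
\[
\Phi\big(\Gamma(|x|)-\Gamma(r_0)\big)^+\le C\Phi|x|^{-1/14}1_{B_{r_0}}.
\]
If $r_0$ is small, this implies $\Phi^{p-1}\le1+Ct^{p-1}+\frac12\Phi^{p-1}$. Thus $\Phi\le C(1+t)$, and
\begin{equation}\label{Lq}
\int_{\{G>t\}}G^q\le C(1+t)^q.
\end{equation}

\smallskip\noindent\emph{Step 2: we have $t\le m^{-3/4}$ if $m$ and $\delta$ are small.}
Suppose that $t>m^{-3/4}$. Put $u=G/t$, $L=m^{-1/8}$ and $v=T_Lu$. Then $|\{v\ge1\}|\ge|B_{r_0}|$. Using \eqref{id}, \eqref{Lq} and $p-1>\frac74$, we get
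\begin{equation}\label{up}
Q_\lambda(v)\le Lt^{1-p}+\lambda\int_{\{u>L\}}u^p\le m^{19/16}+CL^{p-q}\le Cm^{19/16}.
\end{equation}
The elementary bound $S^{-1/p}\le\frac{p(N-1)}{N-p}$ and the assumption $S_\lambda\ge S/2$ give $|v|_{p^\ast}\le C/m$. Also $|u-v|_p\le C$ by \eqref{Lq}.

The function $u$ is a subsolution in $\R^N\setminus\{y\}$ and vanishes outside $\Sigma$. The local supremum bound, followed by an exterior sphere barrier at $\partial\Sigma$, yields
\[
u(x)\le C\phi(x_N)\|u\|_{L^p(B_4(x))},\qquad x\in\Sigma,\quad|x-y|>4.
\]
Both estimates are uniform for $p\in[N-\frac14,N]$. So, at each point $x$ of $A=\{v>\phi/4\}$ with $|x-y|>4$, we have
\[
\|v\|_{L^{p^\ast}(B_4(x))}\ge c\qquad\text{or}\qquad\|u-v\|_{L^p(B_4(x))}\ge c.
\]
There are at most $(C/m)^{p^\ast}$ disjoint balls of this kind. Since $p^\ast\le C/m$, the set $A$ is covered by $n$ balls of radius $8$, where $n$ depends only on $N$ and $p$, and $\log n\le Cm^{-1}\log\frac1m$.

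Fix $\delta=\delta(N,p)$ with $\delta nL^p\le m^2$. Lemma \ref{l6} gives
\[
Q_\lambda(v)\ge\frac{cm}{\log(1/m)}-Cm^2.
\]
For small $m$ this contradicts \eqref{up}.

\smallskip\noindent\emph{Step 3: the mass is negative.}
Let $t_1=m^{-7/8}\ge t$. By \eqref{Lq} and Step 2,
\[
\int_{\{G>t_1\}}G^p\le Ct_1^{p-q}m^{-3q/4}=Cm^{(q-7p)/8}\le C.
\]
So \eqref{id} gives $\int_{\{t_1<G<t'\}}|\nabla G|^p\le t'-t_1+C$ for $t'>t_1$. Insert this into \eqref{cap}, use \eqref{tauG}, and let $t'\to\infty$. We obtain
\[
M_\lambda(y)\le t_1-\tau\{G>t_1\}+C\le t_1-\Gamma(r_0)+C\le m^{-7/8}-\frac cm+C.
\]
This is negative for small $m$. By Theorem \ref{th1}(c), $S_{\lambda_\ast}$ is attained. Finally, the ellipsoids in the statement increase to $\Sigma$ as $R\to\infty$, so their first eigenvalues decrease to $\Lambda_1$.
\hfill$\Box$

\section{Proof of Theorems \ref{th4} and \ref{th5}}

\begin{lemma}\label{l7}
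Assume that $M_{\lambda_\ast}<0$ in $\Omega$, and fix $0<\lambda^-<\lambda_\ast<\lambda^+<\lambda_1(\Omega)$. There is $\nu>0$ such that $|u|_p>\nu|u|_{p^\ast}$ for every minimizer $u$ for $S_\lambda$ with $\lambda\in[\lambda^-,\lambda^+]$.
\end{lemma}

\begin{proof}
Otherwise there are nonnegative normalized minimizers $u_n\rightharpoonup0$ for parameters $\lambda_n\to\lambda$. Necessarily $\lambda_n\ge\lambda_\ast$, and $S_\lambda=S$ by $(F_3)$. So $\lambda=\lambda_\ast$, which contradicts Proposition \ref{p2}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th4}.}
(a) Consider $\Psi(u)=|\nabla u|_p^p-\lambda_\ast|u^+|_p^p$ on the manifold $\{|u^+|_{p^\ast}=1\}$. By Theorem \ref{th1}, its minimum $S$ is attained at some $u_0>0$. By Lemma \ref{l7} and $(F_3)$, we have $|u_0|_p>\nu$, and the infimum of $\Psi$ over the part of the manifold where $|u^+|_p=\nu$ is greater than $S$.

Fix $y\in\Omega$. Let $w_\varepsilon$ be $U_{\varepsilon,y}$ multiplied by a fixed cut-off function and normalized in $L^{p^\ast}$. Then $\Psi(w_\varepsilon)\le S+C\varepsilon^m$ and $|w_\varepsilon|_p\to0$ (see \cite[Section 5]{GPZ}). For $t_1,t_2\ge0$ with $t_1+t_2=1$, put
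\[
z=\max\{t_1u_0,t_2w_\varepsilon\},\qquad\zeta=\big|\min\{t_1u_0,t_2w_\varepsilon\}\big|_{p^\ast}.
\]
Then $\zeta\to0$ uniformly as $\varepsilon\to0$. Applying \eqref{rem} to the minimum of the two functions, we get
\[
\Psi\Big(\frac z{|z|_{p^\ast}}\Big)\le\frac{S(t_1^p+t_2^p-\zeta^p)+C\varepsilon^m}{\big(t_1^{p^\ast}+t_2^{p^\ast}-\zeta^{p^\ast}\big)^{p/p^\ast}}.
\]
We claim that this is less than $2^{p/N}S$ for small $\varepsilon$. We have $t_1^p+t_2^p\le2^{p/N}(t_1^{p^\ast}+t_2^{p^\ast})^{p/p^\ast}$, with equality only for $t_1=t_2$. This proves the claim when $\min\{t_1,t_2\}\le\frac14$. In the other case, note that $w_\varepsilon\ge c$ on the ball of radius $\varepsilon^{1/p}$ about $y$. So $\zeta^p\ge c\varepsilon^{(N-p)/p}$, and the claim follows because $\varepsilon^m$ and $\zeta^{p^\ast}$ are both $o(\zeta^p)$.

Hence the mountain pass level between $u_0$ and $w_\varepsilon$ lies in $(S,2^{p/N}S)$. After rescaling, we obtain a Palais--Smale sequence for
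\[
I(u)=\frac1p\Psi(u)-\frac1{p^\ast}|u^+|_{p^\ast}^{p^\ast}
\]
at a level $c\in(c_0,2c_0)$, where $c_0=\frac1NS^{N/p}$. Its negative parts tend to zero. By the global compactness theorem of Mercuri and Willem \cite[Theorem 1.2]{MW}, $c$ is the sum of $I(u)$, for a critical point $u\ge0$, and of the energies of $j\ge0$ positive finite energy solutions of $-\Delta_pU=U^{p^\ast-1}$ in $\R^N$. Each of these is a multiple of some $U_{\varepsilon,y}$ by \cite{Sc,Ve}, so $c=I(u)+jc_0$.

Since $c$ is not a multiple of $c_0$, we have $u\ne0$. Then $I(u)\ge c_0$ by \eqref{rem}, which forces $j=0$. So $u$ solves \eqref{P} and has energy $c>c_0$. The solution given by $u_0$ has energy $c_0$.

\smallskip
(b) Let $S_{\lambda,q}=\inf Q_\lambda(u)/|u|_q^p$, and normalize its nonnegative minimizers by $|u|_{p^\ast}=1$. Let $q_n\uparrow p^\ast$ and $\lambda_n\to\lambda\in[\lambda^-,\lambda^+]$. Then $\limsup S_{\lambda_n,q_n}\le S_\lambda$, and the corresponding minimizers satisfy $|u_n|_{q_n}\le1+o(1)$. So they form a minimizing sequence for $S_\lambda$. By $(F_3)$ and Lemma \ref{l7}, the following hold when $q$ is close to $p^\ast$:
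\begin{itemize}
\item no minimizer with $\lambda\in[\lambda^-,\lambda^+]$ has $|u|_p=\nu$;
\item all minimizers have $|u|_p<\nu$ at $\lambda^-$, and $|u|_p>\nu$ at $\lambda^+$.
\end{itemize}
Fix such a $q$. By the compactness of the subcritical embedding, the set of $\lambda\in[\lambda^-,\lambda^+]$ having a minimizer with $|u|_p\le\nu$ is closed. So is the set of those having a minimizer with $|u|_p\ge\nu$. These two sets are nonempty and cover the interval, so they meet. At a common point there are two nonproportional minimizers, and they give two positive least energy solutions.
\hfill$\Box$

\begin{remark}
In a ball, the proof of (a) can be carried out among radial functions. There \eqref{P} has at most one radial solution \cite{AY}, so $M_{\lambda_\ast}$ cannot be negative everywhere. By Theorem \ref{th1}, statements (i) and (ii) are therefore equivalent in a ball for all $\sqrt N<p<N$.
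\end{remark}

\noindent{\bf Proof of Theorem \ref{th5}.}
Put $\theta=a/p=\alpha/p^\ast$, so that $\kappa=\theta^\theta(1-\theta)^{1-\theta}$. For $w=(|u|^p+|v|^p)^{1/p}$ we have
\[
|\nabla w|^p\le|\nabla u|^p+|\nabla v|^p,\qquad|u|^a|v|^b\le\kappa w^p,\qquad|u|^\alpha|v|^\beta\le\kappa^{p^\ast/p}w^{p^\ast}.
\]
All three are equalities when $(u,v)=(\theta^{1/p}w,(1-\theta)^{1/p}w)$. Hence $S_{\alpha,\beta}(\lambda)=S_{\kappa\lambda}/\kappa$, and one infimum is attained if and only if the other is.

If $w$ solves \eqref{P} with $\kappa\lambda$ in place of $\lambda$, then substitution shows that
\[
\kappa^{-N/p^2}\big(\theta^{1/p}w,\ (1-\theta)^{1/p}w\big)
\]
solves \eqref{sys}. Every nontrivial solution of \eqref{sys} has energy at least $\frac1NS_{\alpha,\beta}(\lambda)^{N/p}$, and this pair has exactly that energy when $w$ is a minimizer for $S_{\kappa\lambda}$. The assertions now follow from Theorems \ref{th1}--\ref{th4}.
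\hfill$\Box$

\end{document}
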